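\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\DeclareMathOperator{\mor}{\mathsf{Mor}}
\DeclareMathOperator{\quot}{\mathsf{Quot}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\sE}{\mathsf{E}}
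\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title[Counting maps with arbitrary Schubert conditions]{Counting maps to hypersurfaces in Grassmannians with arbitrary Schubert conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the virtual number of maps from a fixed curve of any genus to a Fano hypersurface in a Grassmannian, in every degree and with arbitrary Schubert conditions. We then determine exactly which general hypersurfaces have spaces of maps of the expected dimension in all genera and in large degree. This corrects and settles a conjecture of Marian and Sinha. For these hypersurfaces, the formula gives the actual number of maps once the degree exceeds a linear function of the genus.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected projective curve $C$ of genus $g$ over $\BC$, and a smooth hypersurface
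$$X\subset G(r,n)$$
of degree $\ell<n$ in the Pl\"ucker coordinates. We write
$$N=r(n-r)-1,\qquad m=n-\ell,\qquad \nu(d)=md+N(1-g)$$
for the dimension of $X$, its Fano index, and the expected dimension of the space $\mor_d(C,X)$ of maps of degree $d$. We assume $N\ge 3$. Take distinct points $p_1,\dots,p_t\in C$, and Schubert varieties $Y_1,\dots,Y_t$ in general position whose codimensions add up to $\nu(d)$. The problem is to count the maps $f:C\to X$ of degree $d$ with $f(p_k)\in Y_k$ for all $k$.

Let $S$ be the tautological subbundle. Marian and Sinha \cite{ms} studied this problem for the special classes $c_i(S^\vee)$, using the corresponding classes $a_i$ on a Quot compactification. To state their result, let $\zeta=\{\zeta_1,\dots,\zeta_r\}$ run over the sets of $r$ distinct $n$th roots of unity. Let $e_i(\zeta)$ be the elementary symmetric functions, and set
$$J(\zeta)=\prod_i n\zeta_i^{n-1}\prod_{i\ne j}(\zeta_i-\zeta_j)^{-1}.$$

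\begin{theorem*}[{\cite[Theorem 1]{ms}}]
If $d\ell>2g-2$ and $\sum i_k=\nu(d)$, then
\begin{equation}\label{eq:ms}
\int_{[\quot_d(C,X)]^{vir}}\prod_k a_{i_k}=\Big(\frac mn\Big)^g(-1)^{d(r-1)}\sum_\zeta\prod_k e_{i_k}(\zeta)\cdot(\ell e_1(\zeta))^{\ell d+1-g}J(\zeta)^{g-1}.
\end{equation}
\end{theorem*}

They show that \eqref{eq:ms} counts maps for large $d$ under two restrictions. All the codimensions $i_k$ must be smaller than $m$, and $\mor_d(C,X)$ must have the expected dimension for large $d$. They conjecture that the second condition holds for every general Fano hypersurface \cite[Conjecture 1]{ms}. In this paper we remove the first restriction and decide when the second one holds.

\vskip.1in

For arbitrary incidence conditions we use the fixed-domain Gromov--Witten invariant
$$\langle\gamma_1,\dots,\gamma_t\rangle^X_{g,d},\qquad \gamma_k\in H^*(G(r,n)),\quad 2g-2+t>0.$$
It is the integral of $\prod\ev_k^*\gamma_k$ over the virtual class of the fiber of $\Mbar_{g,t}(X,d)\to\Mbar_{g,t}$ at $(C,p_1,\dots,p_t)$. Its evaluation requires an explicit correction of each insertion.

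Let $x_1,\dots,x_r$ be the Chern roots of $S^\vee$, so that the Schubert classes are the Schur polynomials $\sigma_\lambda=s_\lambda(x)$, and let $H=\sigma_1$. Define operators $L_d$ on cohomology, with coefficients in $\BC[z^{-1}]$, by
\begin{equation}\label{eq:L}
\sum_{d\ge0}Q^dL_d(\sigma_\lambda)=\frac{\det\big(U_{\lambda_j+r-j}(x_i)\big)}{\prod_{i<j}(x_i-x_j)},\qquad
U_a(x)=\sum_{d\ge0}\frac{\big((-1)^{r-1}Q\big)^d(x+dz)^a}{\prod_{k=1}^d(x+kz)^n}.
\end{equation}
Let $[\ \cdot\ ]_+$ discard the negative powers of $z$. For $\alpha\in H^*(G(r,n))[q,z]$ and $\gamma\in H^*(G(r,n))$, set
\begin{equation}\label{eq:hat}
\sT(\alpha)=\Big[\sum_{d\ge1}q^d\prod_{k=1}^{\ell d}(\ell H+kz)\cdot L_d(\alpha)\Big]_+,\qquad
\widehat\gamma=\sum_{k\ge0}(-\sT)^k(\gamma)\Big|_{z=0}.
\end{equation}
We grade cohomology by complex codimension, with $\deg z=1$ and $\deg q=m$. The operator $\sT$ preserves degrees and is divisible by $q$. Hence $\widehat\gamma$ is a finite sum, and $\widehat\gamma=\gamma$ if $\deg\gamma<m$. Let $\widehat\gamma(\zeta,q)$ be the result of substituting $s_\lambda(\zeta)$ for each $\sigma_\lambda$ in $\widehat\gamma$, and let $\epsilon(\gamma)$ be the coefficient of the unit class in $\widehat\gamma|_{q=1}$.

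\begin{theorem}\label{thm:formula}
Let $g,d\ge0$, and let $\gamma_1,\dots,\gamma_t$ be homogeneous classes of total degree $\nu(d)$. Write $\prod_k\widehat\gamma_k(\zeta,q)=\sum_aP_a(\zeta)q^a$. Then
\begin{multline*}
\langle\gamma_1,\dots,\gamma_t\rangle^X_{g,d}=R_g\prod_k\epsilon(\gamma_k)\\
+\Big(\frac mn\Big)^g\sum_{a=0}^d(-1)^{(d-a)(r-1)}\sum_{e_1(\zeta)\ne0}P_a(\zeta)\,(\ell e_1(\zeta))^{\ell(d-a)+1-g}J(\zeta)^{g-1}.
\end{multline*}
Here $R_0=0$ and $R_1=\chi(X)-m\rho$, where $n\rho$ is the number of $\zeta$ with $e_1(\zeta)\ne0$. For $g\ge2$ the constant $R_g$ is given by \eqref{eq:R}. It vanishes unless the image of $H^*(G(r,n))$ in $H^*(X)$ has dimension $m\rho+1$.
\end{theorem}

Theorem \ref{thm:general} in Section \ref{sec:virtual} extends the formula to Fano complete intersections in a class of ambient manifolds which includes all $G/P$ of Picard rank one.

\begin{remark}
If $t\ge1$ and $0<\deg\gamma_k<m$ for all $k$, only the term $a=0$ survives. For special classes we recover the right side of \eqref{eq:ms}, now without a restriction on $d$. Beyond this range the correction is needed. For instance, if $m\le r$, then
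\begin{equation}\label{eq:cm}
\widehat{c_m(S^\vee)}=c_m(S^\vee)-\ell!\binom{\ell-1}{r-m}q.
\end{equation}
We deduce in Section \ref{sec:examples} that the bound $i_k<m$ for the enumerativity of \eqref{eq:ms} is sharp.
\end{remark}

\begin{remark}
With point insertions, the invariants are the virtual Tevelev degrees. For complete intersections in projective space these were found by Buch and Pandharipande \cite{bp} in low degree, and by Cela \cite{ce} in the whole Fano range. Our proof passes through a ring homomorphism from the quantum cohomology of the ambient space to that of $X$. For hypersurfaces, such a homomorphism has been announced by Galkin and Iritani, see \cite[Proposition 1.10]{bgl}; a version for $D$-modules is in \cite{imm}. We construct it in Section \ref{sec:lefschetz} from the theorem of Coates and Givental, together with the further properties which are needed in higher genus.
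\end{remark}

We next ask when the virtual count is an actual count. By duality we may assume $r\le n/2$.

\begin{theorem}\label{thm:enum}
Let $2\le r\le n/2$, and let $X\subset G(r,n)$ be a general hypersurface of degree $1\le\ell<n$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some curve $C$ of genus $g\ge2$, the space $\mor_d(C,X)$ has the expected dimension for all large $d$.
\item[(ii)] $X$ contains no linear space of dimension $n-\ell-1$.
\item[(iii)] $\ell\le n-3$, and $(r,n,\ell)$ is neither $(2,n,1)$ with $n$ odd, nor one of
$$(2,5,2),\ (2,6,3),\ (3,6,3),\ (2,7,4),\ (3,7,4),\ (3,8,5),\ (4,8,5).$$
\end{enumerate}
Under these conditions there is a constant $c(n)$ such that the following holds for every $g\ge0$, every curve $C$ of genus $g$, and every $d\ge c(n)(g+1)$.
\begin{enumerate}
\item[(a)] Each component of $\mor_d(C,X)$ is generically smooth of dimension $\nu(d)$.
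\item[(b)] Let $p_1,\dots,p_t\in C$ be distinct, and let $Y_1,\dots,Y_t$ be general translates of arbitrary Schubert varieties, of positive codimensions adding up to $\nu(d)$. The maps in $\mor_d(C,X)$ with $f(p_k)\in Y_k$ form a finite reduced scheme. Their number is given by Theorem \ref{thm:formula} with $\gamma_k=[Y_k]$.
\end{enumerate}
\end{theorem}

Thus the conjecture of Marian and Sinha fails in index one and two, for one infinite family, and in seven sporadic cases. In all other cases it holds in every genus.

For a general hypersurface of index at least three in projective space, Riedl and Yang \cite{ry}, building on \cite{hrs}, proved that the rational curves through every point have the expected dimension. Jovinelly, Lehmann and Riedl \cite[Corollary 1.11]{jlr} treated all genera, with a threshold quadratic in $g$. Together with Proposition \ref{prop:enum} below, their results show that Theorem \ref{thm:formula} is also enumerative for $r=1$, $\ell\le n-3$, general $X$ and large $d$. Rational curves on hypersurfaces of low degree in Grassmannians were studied by Findley \cite{fi}.

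\begin{remark}
The proof of Theorem \ref{thm:enum} occupies Sections \ref{sec:lines} to \ref{sec:enum}. It follows \cite{ry} in letting the hypersurface vary and become singular. The specialization is done here in one step, by contracting a Schubert cell. Higher genus is reached through the combs of Graber, Harris and Starr \cite{ghs}. We do not classify the behavior in genus $0$ and $1$ when (iii) fails. For complete intersections of higher codimension we obtain only the virtual count.
\end{remark}

\section{The quantum Lefschetz map}\label{sec:lefschetz}

In this section and the next, $Y$ is a Fano manifold of dimension $D$ without odd cohomology. We assume that its Picard group is generated by a very ample class $H$, and write $-K_Y=nH$. Let $i:X\to Y$ be a smooth complete intersection of dimension $N\ge3$ and multidegree $(\ell_1,\dots,\ell_u)$. Put $\ell=\sum\ell_j$ and assume $m=n-\ell>0$. The small quantum cohomology rings
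$$A=H^*(Y)[Q],\qquad B=H^*(X)[q]$$
are graded, with $\deg Q=n$ and $\deg q=m$.

The Lefschetz theorems give an orthogonal decomposition $H^*(X)=i^*H^*(Y)\oplus V$ with $V\subset H^N(X)$. By the global invariant cycle theorem, the first summand consists of the classes invariant under the monodromy of the family of all such $X$. In particular $B'=i^*H^*(Y)[q]$ is a subring of $B$.

We recall the standard genus zero formalism. With dual bases $\phi_a,\phi^a$, set
$$\CJ_Y(t)=z+t+\sum_{d,k,a}\frac{Q^d}{k!}\Big\langle t,\dots,t,\frac{\phi_a}{z-\psi}\Big\rangle_{0,k+1,d}\phi^a,\qquad L^Y(t)\alpha=\partial_\alpha\CJ_Y(t).$$
Then $L^Y=1+O(z^{-1})$ and $\CJ_Y=zL^Y1$, and
\begin{equation}\label{eq:qde}
z\partial_\alpha L^Y(t)=L^Y(t)(\alpha\,*_t),\qquad \big(L^Y(t,z)\alpha,L^Y(t,-z)\beta\big)=(\alpha,\beta).
\end{equation}
By the divisor equation, the operator $L=L^Y(0)=\sum Q^dL_d$ satisfies
\begin{equation}\label{eq:div}
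(H+zQ\partial_Q)\circ L=L\circ(H*+\,zQ\partial_Q).
\end{equation}
The same holds for $X$. Define
$$\mathsf m_d=\prod_j\prod_{k=1}^{\ell_jd}(\ell_jH+kz),\qquad \Theta\Big(\sum Q^d\alpha_d\Big)=\sum q^d\,i^*(\mathsf m_d\,\alpha_d).$$
We define $\sT$, $\widehat\gamma$ and $\epsilon(\gamma)$ as in \eqref{eq:hat}, with $\mathsf m_d$ in place of the product there.

\begin{theorem*}[{Quantum Lefschetz, \cite[Theorem 2]{cg} and \cite[Theorem 1.1]{co}}]
After the change $z\mapsto-z$, the series $\Theta\CJ_Y(t)$ lies on the Lagrangian cone of $X$. That is,
\begin{equation}\label{eq:cg}
\Theta\CJ_Y(t)=z\,L^X(\tau)\,w
\end{equation}
for series $\tau\in H^*(X)[[t,q]]$ and $w\in H^*(X)[z][[t,q]]$ with constant terms $0$ and $1$. These are uniquely determined by $[\Theta\CJ_Y(t)]_+$.
\end{theorem*}

Put $c=\prod_j\ell_j!\cdot\langle\mathrm{pt}\,\psi^{n-2}\rangle^Y_{0,1,1}$ if $m=1$, and $c=0$ otherwise. Let $h=H+cq\in B'$. From now on, powers of $H$ and $h$ in $A$ and $B$ are quantum powers.

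\begin{proposition}\label{prop:psi}
There is a graded ring homomorphism $\Psi:A\to B'$ with the following properties.
\begin{enumerate}
\item[(a)] $\Psi(H)=h$ and $\Psi(Q)=q\prod_j(\ell_jh)^{\ell_j}$.
\item[(b)] The $\BC[q]$-linear extension of $\Psi$ sends $\widehat\gamma$ to $i^*\gamma$.
\item[(c)] For $\alpha\in A$ and $d\ge0$,
$$[q^d]\int_X\Psi(\alpha)=[Q^d]\int_Y\alpha*\prod_j(\ell_jH)^{\ell_jd+1}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
By homogeneity, $\Theta\CJ_Y(0)=z+cq+O(z^{-1})$. At $t=0$ we therefore have $\tau=cq$ and $w=1$. The product $*_{cq}$ is the small quantum product, and $L':=L^X(cq)=e^{cq/z}L^X(0)$. Define $\Psi_z$ on $A[z]$ by
$$\Theta(L\alpha)=L'\,\Psi_z(\alpha).$$
It preserves degrees, takes monodromy invariant values, and sends $1$ to $1$. For $\alpha\in H^*(Y)$, differentiating \eqref{eq:cg} at $t=0$ gives $\Psi_z(\alpha)=\partial_\alpha\tau+z\partial_\alpha w$. This lies in $B'[z]$.

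The operator $\nabla=H+zq\partial_q$ satisfies $\nabla\circ L'=L'\circ(h*+\,zq\partial_q)$. Moreover
$$\Theta\circ(H+zQ\partial_Q)=\nabla\circ\Theta,\qquad \Theta\circ Q=q\prod_j\prod_{k=1}^{\ell_j}(\ell_j\nabla+kz)\circ\Theta.$$
Hence $\Psi_z$ maps all of $A$ to $B'[z]$, and its value $\Psi$ at $z=0$ satisfies
$$\Psi(H*\alpha)=h*\Psi(\alpha),\qquad\Psi(Q\alpha)=q\prod_j(\ell_jh)^{\ell_j}*\Psi(\alpha).$$
Now apply $z\partial_\alpha\partial_\beta$ to \eqref{eq:cg} at $t=0$. By \eqref{eq:qde} we obtain
$$\Theta(L(\alpha*\beta))=L'\big(\partial_\alpha\tau*\partial_\beta\tau+O(z)\big).$$
So $\Psi$ is a ring homomorphism, and (a) holds.

For (b), write $\sum_k(-\sT)^k\gamma=\sum_aq^a\alpha_a$ with $\alpha_a\in H^*(Y)[z]$. By the definition of $\sT$,
$$L'\sum_aq^a\Psi_z(\alpha_a)=\sum_aq^a\Theta(L\alpha_a)=i^*\gamma+O(z^{-1}).$$
Since $(L')^{-1}=1+O(z^{-1})$, the polynomial $\sum q^a\Psi_z(\alpha_a)$ equals $i^*\gamma$. Set $z=0$.

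For (c), the second identity in \eqref{eq:qde} gives
$$\int_X\Psi_z(\alpha)=\int_X\Theta(L\alpha)(z)\cdot\Theta(L1)(-z).$$
Let $P(x)=\prod_j\prod_{k=0}^{\ell_jd}(\ell_jx-kz)$. For $d_1+d_2=d$ we have the identity of cup products
$$\prod_j(\ell_jH)\cdot\mathsf m_{d_1}(z)\,\mathsf m_{d_2}(-z)=P(H+d_1z).$$
By \eqref{eq:div} and \eqref{eq:qde}, the coefficient of $q^d$ is therefore
$$[Q^d]\,\big(P(H+zQ\partial_Q)L(z)\alpha,\ L(-z)1\big)=[Q^d]\int_YP(H*+\,zQ\partial_Q)\,\alpha.$$
Setting $z=0$ gives (c).
\end{proof}

In positive genus the classes in $V$ also contribute. We control them as follows.

\begin{lemma}\label{lem:van}
We have $h*v=0$ for all $v\in V$.
\end{lemma}

\begin{proof}
Since $B'$ is a subring, $h*v$ is orthogonal to $B'$, so it lies in $V[q]$. For $m\ge2$ it vanishes for reasons of degree. For $m=1$ we must show that $\langle v,v'\rangle^X_{0,2,1}=-c\,(v,v')$ for all $v'\in V$.

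The space $\Mbar_{0,2}(Y,1)$ is the fiber square of the universal line $\Mbar_{0,1}(Y,1)$. Its diagonal $\Delta$ is a Cartier divisor with normal class $-\psi$. Let $F_j$ be the equations of $X$. By \cite{kkp}, the virtual class of $\Mbar_{0,2}(X,1)$ is the localized Euler class of the sections which they induce in the bundles with fibers $H^0(f^*\CO(\ell_j))$. Evaluation at the first and then at the second marking filters the $j$th bundle, with graded pieces
$$\ev_1^*\CO(\ell_j),\qquad \ev_2^*\CO(\ell_j)(-\Delta),\qquad E_j.$$
Filtering further by order of vanishing gives $c_{top}(E_j)|_\Delta=\prod_{k=2}^{\ell_j}(\ell_jH+k\psi)$.

On $\ev_1^{-1}(X)$, the section $\ev_2^*F_j$ is the product of the equation of $\Delta$ with the induced section of the second piece. Let $Z_j$ be the pseudo-divisor defined by $\ev_2^*F_j$. As a class on $\ev^{-1}(X\times X)$, the virtual class is then
$$\prod_j(Z_j-\Delta)\,c_{top}(E_j)\cap i^![\Mbar_{0,2}(Y,1)]^{vir},$$
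where $i^!$ is taken at the first marking. Expand the product and push forward to $X\times X$. The term without $\Delta$ is restricted from $Y\times Y$, so it pairs to zero with $v\otimes v'$. The other terms give a class on $\Delta$ of degree $\ell-1=n-2$, which equals $-\prod\ell_j!\,\psi^{n-2}$ modulo $H$. Since $n-2$ is the virtual relative dimension of $\Mbar_{0,1}(Y,1)$ over $Y$, they push forward to $-c$ times the diagonal of $X$.
\end{proof}

\section{Virtual intersection numbers}\label{sec:virtual}

\subsection{Complete intersections in Fano manifolds}
The quantum Euler class $\sE_X\in B$ is defined by $\int_X\sE_X*b=\mathrm{str}(b\,*)$, the supertrace over $\BC[q]$. The splitting axioms give
\begin{equation}\label{eq:tqft}
\langle\gamma_1,\dots,\gamma_t\rangle^X_{g,d}=[q^d]\int_Xi^*\gamma_1*\dots*i^*\gamma_t*\sE_X^{\,g},
\end{equation}
cf. \cite{bp}. Accordingly, for $\alpha\in A[Q^{-1}]$ and $d\in\BZ$ we write
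$$\langle\alpha\rangle^Y_{g,d}=[Q^d]\int_Y\alpha*\sE_Y^{\,g}.$$

The graded ring $A[Q^{-1}]$ is the product of a factor $\Lambda$ on which $H$ is invertible and a factor on which $H$ is nilpotent. Since $Q$ divides $H^{D+1}$, we have $\Lambda=A[H^{-1}]$. Let $\Lambda_0$ be its part of degree zero, so that $\Lambda=\Lambda_0[H^{\pm1}]$, and put $\rho=\dim\Lambda_0$. Define
\begin{equation}\label{eq:R}
R_0=0,\qquad R_1=\chi(X)-m\rho,\qquad R_g=R_1\,\eta^{g-1}\quad(g\ge2).
\end{equation}
Here $\eta=0$ unless $\dim i^*H^*(Y)=m\rho+1$. In that case $m$ divides $N$, as we will see, and
$$\eta=-R_1\Big/\Big\langle\prod_j(\ell_jH)^{1-\ell_jN/m}\Big\rangle^Y_{0,-N/m},$$
with the powers taken in $\Lambda$.

\begin{theorem}\label{thm:general}
Let $\gamma_k\in H^*(Y)$ be homogeneous of total degree $\nu(d)$. Write $\widehat\gamma_1*\dots*\widehat\gamma_t=\sum_aP_aq^a$ with $P_a\in A$. Then
$$\langle\gamma_1,\dots,\gamma_t\rangle^X_{g,d}=\Big(\frac mn\Big)^g\sum_{a=0}^d\Big\langle P_a*\prod_j(\ell_jH)^{\ell_j(d-a)+1-g}\Big\rangle^Y_{g,d-a}+R_g\prod_k\epsilon(\gamma_k).$$
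The powers of $H$ are taken in $A$ if $g=0$, and in $\Lambda$ if $g\ge1$.
\end{theorem}

\begin{proof}
For $g=0$ this follows from \eqref{eq:tqft} and Proposition \ref{prop:psi}. Let $g\ge1$. We split $B[q^{-1}]$ into $\Lambda_X=B[h^{-1}]$ and a factor on which $h$ is nilpotent, and evaluate \eqref{eq:tqft} on each.

\emph{The factor $\Lambda_X$.} The induced map $\Psi:\Lambda\to\Lambda_X$ sends $\mathsf q=Q\prod_j(\ell_jH)^{-\ell_j}$ to $q$. It is surjective by Proposition \ref{prop:psi}(b) and Lemma \ref{lem:van}. We claim that for $\alpha\in\Lambda$ of degree $N$,
\begin{equation}\label{eq:trace}
[q^0]\int_X\Psi(\alpha)=[Q^0]\int_Y\alpha*\prod_j(\ell_jH).
\end{equation}
Every homogeneous element of $A[Q^{-1}]$ of degree at least $D$ lies in $A$. So for $k\gg0$ the element $\alpha\mathsf q^k$ lies in $A$, and is divisible there by a high power of $H$. Its image in $B$ thus lies in the factor $\Lambda_X$. Proposition \ref{prop:psi}(c) with $d=k$ now gives \eqref{eq:trace}.

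By Poincar\'e duality on $Y$, \eqref{eq:trace} shows that $\Psi:\Lambda\to\Lambda_X$ is also injective. We identify the two rings. Each graded piece of $\Lambda$ is a free $\Lambda_0$-module of rank one. Hence the trace of $\alpha\in\Lambda_0$ on $\Lambda$ is $n\,\mathrm{tr}_{\Lambda_0}(\alpha)$ over $\BC[Q^{\pm1}]$, and is $m\,\mathrm{tr}_{\Lambda_0}(\alpha)$ over $\BC[q^{\pm1}]$. Together with \eqref{eq:trace}, this gives
$$\sE_X=\frac mn\,\sE_Y\prod_j(\ell_jH)^{-1}\qquad\text{in }\Lambda.$$
Applying \eqref{eq:trace} to $P_a\mathsf q^{a-d}\sE_X^{\,g}$ yields the $a$th term of the sum in the theorem. For $a>d$ we have $P_a=0$, since its degree is negative.

\emph{The nilpotent factor.} Set $q=1$, call this factor $B_0$, and let $B_0'$ be the image of $B'$ in it. The superdimension of $B_0$ is $R_1$, and $\dim B_0'=\dim i^*H^*(Y)-m\rho$. If $B_0'=0$, then $B_0=0$ and $R_1=0$, and we are done.

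Otherwise, note that $\Psi(Q)$ is nilpotent in $B_0'$. So is $\Psi(\alpha)$ for each homogeneous $\alpha$ of positive degree, because $Q$ divides $\alpha^{D+1}$. By Proposition \ref{prop:psi}(b), the ring $B_0'$ is local and $i^*\gamma$ has residue $\epsilon(\gamma)$. The class $\sE_X$ is monodromy invariant, so its component $\sE_0$ lies in $B_0'$. If $\eta$ denotes the residue of $\sE_0$, the contribution of $B_0$ to \eqref{eq:tqft} is
$$\mathrm{str}_{B_0}\big(i^*\gamma_1*\dots*i^*\gamma_t*\sE_0^{\,g-1}\big)=R_1\,\eta^{g-1}\prod_k\epsilon(\gamma_k).$$

It remains to find $\eta$. The class $\sE_0$ is orthogonal to the maximal ideal of $B_0'$, and therefore annihilates it. So $\eta=0$ unless $\dim B_0'=1$. In that case $\eta\int_X1_{B_0}=R_1$, and $\int_X1_{B_0}=-\int_X1_\Lambda$ is nonzero. By homogeneity $m$ divides $N$, and \eqref{eq:trace} applied to $\mathsf q^{N/m}$ gives the stated value.
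\end{proof}

\subsection{The virtual count of Theorem \ref{thm:formula}}
Take $Y=G(r,n)$, and write $H*\alpha=H\alpha+Q\,\mathsf P(\alpha)$. Equation \eqref{eq:div} becomes
\begin{equation}\label{eq:rec}
(H+dz)L_d=L_dH+L_{d-1}\mathsf P,\qquad L_0=1,
\end{equation}
which determines the $L_d$. The functions in \eqref{eq:L} satisfy $(x+zQ\partial_Q)U_a=U_{a+1}$, and $U_n\equiv(-1)^{r-1}QU_0$ modulo $x^n$. By the quantum Pieri rule \cite{be}, the determinant in \eqref{eq:L} solves \eqref{eq:rec}. This is the Hori--Vafa description of $L$, cf. \cite{bck}.

At $Q=(-1)^{r-1}$ the ring $A$ is semisimple, with characters $\sigma_\lambda\mapsto s_\lambda(\zeta)$. The Vafa--Intriligator formula \cite{be,st} states that
$$\langle\alpha\rangle^Y_{g,d}=(-1)^{d(r-1)}\sum_\zeta\alpha(\zeta)J(\zeta)^{g-1}$$
for $\alpha$ of degree $nd+D(1-g)$. The factor $\Lambda$ corresponds to the characters with $e_1(\zeta)\ne0$. Theorem \ref{thm:formula} now follows from Theorem \ref{thm:general}. \qed

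\subsection{Two examples}\label{sec:examples}
Let $u_\lambda$ be the coefficient of the unit class in $L_1(\sigma_\lambda)$ at $z=1$. By \eqref{eq:rec}, it counts the ways of growing $\lambda$, one box at a time, into the hook $(n-r,1^{r-1})$. For $\lambda=(1^m)$ this number is $\binom{\ell-1}{r-m}$, which proves \eqref{eq:cm}.

Suppose that $m\le r$ and that Theorem \ref{thm:enum} applies. Impose $c_m(S^\vee)$ at one point and hyperplanes at all the others. The Quot integral \eqref{eq:ms} then exceeds the actual number of maps by $\ell!\binom{\ell-1}{r-m}$ times the count in degree $d-1$ with hyperplane conditions only. The latter is nonzero for large $d$, since the terms with maximal $|e_1(\zeta)|$ are all equal. So \eqref{eq:ms} ceases to be enumerative at codimension $m$.

Next let $Y=\BP^{n-1}$, with $\ell\ge3$ and $N=n-2<2m$. Here $L_1(H^N)=(H+z)^{-2}$, and only the term linear in $q$ occurs in \eqref{eq:hat}. We find
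$$\widehat{H^N}=H^N-(\ell^\ell-\ell!)\,q\,H^{\ell-2}.$$
In $\Lambda$, where $q=H^m/\ell^\ell$, this equals $(\ell!/\ell^\ell)H^N$. This accounts for the factor $(\ell!/\ell^\ell)^t$ between Tevelev degrees and Quot integrals observed in \cite[Section 3.2]{ms}.

\section{Linear spaces and lines}\label{sec:lines}

From now on $Y=G(r,n)$ with $2\le r\le s=n-r$, so that $D=rs\le n^2/4$. We write $\BP=\BP H^0(Y,\CO(\ell))$ for the space of hypersurfaces of degree $\ell$.

\subsection{The exceptions}

\begin{proposition}\label{prop:linear}
In Theorem \ref{thm:enum}, conditions {\rm(ii)} and {\rm(iii)} are equivalent, and they follow from {\rm(i)}.
\end{proposition}

\begin{proof}
Up to duality, a linear space $\Pi\cong\BP^k$ in $Y$ has the form $\{K\subset S\subset U\}$ with $\dim K=r-1$ and $\dim U=r+k$. Its normal bundle is
$$T_\Pi(-1)^{\oplus a}\oplus\CO(1)^{\oplus b}\oplus\CO^{\oplus ab},\qquad a=r-1,\quad b=s-k.$$
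For the dual family, $r$ and $s$ are exchanged. Suppose $k=m-1\ge2$. Then $a+b=\ell$, and $\Pi$ moves in a family of dimension $\ell m+ab$. So a general $X$ can contain such a space only if
$$ab\ge\binom{\ell+m-1}{\ell}-\ell m.$$
If $\ell=1$, then $a=1$, so $r=2$. The space $\{S\supset K\}$ lies in $X$ exactly when $K$ is in the kernel of the skew form defining $X$. For a general form such a $K$ exists exactly when $n$ is odd. If $\ell\ge2$ and $m\ge4$, the right side is at least $\binom{\ell+3}{3}-4\ell>\ell^2/4\ge ab$. If $\ell\ge2$ and $m=3$, the inequality reads $ab\ge\binom{\ell-1}{2}$. This leaves the seven listed triples.

In these seven cases planes do occur. It suffices to find an equation $F$ vanishing on a plane $\Pi$ such that $dF:H^0(N_{\Pi/Y})\to H^0(\CO_\Pi(\ell))$ is onto, since then the incidence variety of planes and hypersurfaces dominates $\BP$. Let $w=(x,y,z)$ be coordinates on $\Pi$. Let $p_i\in\BC^3$, $t_j$ and $c_{ij}$ be coordinates on the three summands of the normal bundle. To first order along $\Pi$, the Pl\"ucker coordinates include $t_j$ and the entries of $w$, $w\times p_i$ and $c_{ij}w$. We can therefore arrange that
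$$dF=\sum_i\omega_i\,(x,2y,3z)\cdot(w\times p_i)+\sum_jg_jt_j+\sum_{i,j}h_{ij}c_{ij}$$
with arbitrary forms $\omega_i,g_j,h_{ij}$ of degrees $\ell-2,\ell-1,\ell$. The image is spanned by the spaces $\omega_i\langle xy,yz,zx\rangle$ and $g_j\langle x,y,z\rangle$, and by the $ab$ forms $h_{ij}$. With the following choices, the first two kinds span a subspace of codimension at most $ab$, as required.
$$\begin{array}{c|c|l|l}
(r,n)&(a,b)&\omega_i&g_j\\ \hline
(2,5)&(1,1)&1&x+y+z\\
(2,6)&(1,2)&z&x^2,\ y^2\\
(3,6)&(2,1)&y,\ z&x^2\\
(2,7)&(1,3)&xy&x^3,\ y^3,\ z^3\\
(3,7)&(2,2)&xy,\ z^2&x^3,\ y^3\\
(3,8)&(2,3)&x^2y,\ y^2z&x^4,\ y^4,\ z^4\\
(4,8)&(3,2)&x^2y,\ y^2z,\ z^2x&x^4,\ y^4
\end{array}$$
In the same way $X$ always contains a line. Indeed the normal bundle of a line contains $\CO(1)^{\oplus(n-2)}$, and $2(n-2)\ge\ell+1$. So (ii) fails for $m\le2$, and (ii) is equivalent to (iii).

If these conditions fail, then $X$ contains a $\BP^k$ with $k=\max(1,m-1)<N$. For $g\ge2$ and $d\ge2g$ we get
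$$\dim\mor_d(C,\BP^k)=(k+1)d+k(1-g)>\nu(d),$$
so (i) fails.
\end{proof}

\emph{For the rest of the paper we assume condition} (iii). In particular $m\ge3$, and if $m=3$ and $\ell\ge2$ then $n\ge8$.

\subsection{Lines through a point}
The lines of $Y$ through a point $x$ form the Segre variety
$$\Sigma=\BP^{r-1}\times\BP^{s-1}\subset\BP(T_xY),\qquad\dim\Sigma=n-2.$$
Expand an equation $F$ in a matrix chart centered at $x$, and restrict to matrices of rank one. This gives forms $F_j\in H^0(\Sigma,\CO(j,j))$ for $0\le j\le\ell$, and the map $F\mapsto(F_0,\dots,F_\ell)$ is onto. If $F_0=0$, the lines of the hypersurface through $x$ are cut out by $F_1,\dots,F_\ell$.

We need to estimate how often such a sequence fails to be regular. As in \cite{hrs,ry}, we look at the first form which vanishes on a component $W$ of the zero locus of its predecessors. If this form has degree $j$, it is subject to $h_W(j)$ linear conditions, where $h_W$ is the Hilbert function. With $w=\dim W$,
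\begin{equation}\label{eq:hilb}
h_W(j)\ge\binom{w+j}{j},\quad\text{and}\quad h_W(j)\ge\binom{w+j}{j}+\binom{w+j-1}{j-1}\ \text{ if $W$ is not linear.}
\end{equation}
These follow by projecting $W$ onto $\BP^w$, or onto a hypersurface of degree at least two.

\begin{lemma}\label{lem:regular}
Among the sequences $(F_1,\dots,F_\ell)$ with $F_1\ne0$, let $\beta$ be the codimension of the nonregular ones. Then $\beta\ge D$. If $n\ge8$, then $\beta\ge D+n(n-3)/3$.
\end{lemma}

\begin{proof}
Let the first failure occur at $F_j$, so that $2\le j\le n-3$ and $\dim W=n-1-j$.

Suppose $j=2$. If $F_1$ has rank one, which is $(r-1)(s-1)$ conditions, we use $h_W(2)\ge\binom{n-1}{2}$. Otherwise $W=\{F_1=0\}$ is integral, and
$$h_W(2)=\binom r2\binom{s+1}2+r\binom s2\ge\binom{n-1}2+(r-1)(s-1).$$
In both cases the codimension is at least $D+(n-1)(n-4)/2$, which suffices.

If $3\le j\le n-4$, then $n\ge7$ and $h_W(j)\ge\binom{n-1}3$. If $j=n-3\ge3$, then $n\ge8$ and $W$ is a surface. For nonlinear $W$ we have $h_W(j)\ge(n-2)^2$. If $W$ is a plane, all the forms vanish on it. This is $\binom n3-1$ conditions, while planes in $\Sigma$ depend on at most $3n-14$ parameters. The difference is at least $\binom{n-1}{3}$. Finally, $\binom{n-1}3$ and $(n-2)^2$ are at least $n^2/4$ for $n\ge7$, and at least $n^2/4+n(n-3)/3$ for $n\ge8$.
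\end{proof}

\begin{lemma}\label{lem:mu}
Consider the sequences $(F_1,\mu,F_2,\dots,F_\ell)$ in which $F_1$ and $\mu$ are independent forms of bidegree $(1,1)$. Discard those whose zero locus contains a linear space of dimension $m-2$. Discard also those for which $F_1$ and $\mu$ vanish on a common linear subspace of $\Sigma$ of dimension $n-3$. The remaining nonregular sequences have codimension at least $D$.
\end{lemma}

\begin{proof}
Suppose the first failure occurs at $\mu$. Then $F_1$ and $\mu$ vanish on a common divisor $\BP^{r-2}\times\BP^{s-1}$, or on one with the roles of the factors exchanged. The first condition has codimension $(2s-1)(r-1)=D-1+(r-2)(s-1)$. This is at least $D$ unless $r=2$, in which case the divisor is linear. The other case is symmetric.

Suppose now that the first failure occurs at $F_j$, so that $\dim W=n-2-j$. If $j=\ell$, then $W$ is not linear by assumption. If $3\le j\le n-5$, then $n\ge8$ and $h_W(j)\ge\binom{n-2}3\ge n^2/4$.

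Next let $j\in\{2,n-4\}$ with $2\le j\le n-4$, so that $n\ge6$. For nonlinear $W$, \eqref{eq:hilb} gives $h_W(j)\ge n(n-3)/2\ge n^2/4$. For linear $W$ we have $j<\ell$, hence $n\ge7$ by (iii). Then $h_W(j)=\binom{n-2}2\ge D$, except for $G(3,7)$ and $G(4,8)$. In these two cases (iii) forces $j=2$. For $G(4,8)$, the variety $\Sigma$ contains no $\BP^4$. For $G(3,7)$, $W$ is a fiber $\mathrm{pt}\times\BP^3$. The vanishing of $F_1$ and $\mu$ on some such fiber adds six conditions, for a total of $16\ge D$.

There remains the case $j=\ell=n-3$. Here $n\ge8$, and $W$ is a curve other than a line. We stratify by linear span, following Pukhlikov \cite{pu}. Let $\Sigma'\subset\Sigma$ be the smallest product of linear subspaces containing $W$. Put $b=\dim\Sigma'\ge2$ and $\kappa=\ell+1-b=\codim\Sigma'$. Such products depend on at most $\kappa(b+1)$ parameters.

Fix $\Sigma'$. For an irreducible $W'$ with $W\subset W'\subset\Sigma'$, we have $h_{W'}(k)\ge kb+1$ for all $k$. This follows from Hopf's inequality $\dim(U_1U_2)\ge\dim U_1+\dim U_2-1$ for nonzero spaces of sections on $W'$. Starting from $\Sigma'$, impose the $\ell$ forms $F_1,\mu,F_2,\dots,F_{\ell-1}$ in turn, keeping each time a component which contains $W$. We end at $W$. So $b-1$ of these forms cut down the dimension, and the other $\kappa$ vanish on the current component. The degrees of the latter are at least the first $\kappa$ terms of $1,1,2,3,\dots$. In addition $F_\ell$ vanishes on $W$.

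Add up these conditions and subtract the parameters for $\Sigma'$. If $\kappa=0$ we get at least $1+\ell(\ell+1)$. If $\kappa\ge1$ we get, with $k=\ell-b$, at least
$$1+b\ell+b\binom k2=\ell^2-3\ell+7+(b-2)\Big(\frac{k(k-3)}2+3\Big).$$
In either case the codimension is at least $\ell^2-3\ell+7=n^2-9n+25\ge n^2/4$.
\end{proof}

\begin{proposition}\label{prop:lines}
Let $X$ be general.
\begin{enumerate}
\item[(a)] The lines of $X$ through any point form a family of pure dimension $m-2$.
\item[(b)] No subvariety $Z\subsetneq X$ contains an $(m-2)$-dimensional family of lines through its general point.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from $\beta\ge D>N$ and the homogeneity of $Y$.

Suppose $Z$ violates (b). Its conormal variety in the space of pairs $(x,[\mu])$, $0\neq\mu\in T_x^*X$, has dimension $N-1$. At its general point the sequence $(F_1,\mu,F_2,\dots,F_\ell)$ is not regular, since $\mu$ vanishes on the directions of the lines in $Z$. By Proposition \ref{prop:linear}, the zero locus contains no linear $\BP^{m-2}$. The sequences bounded in Lemma \ref{lem:mu} have codimension at least $N+1$. As $X$ is general, they account for a set of pairs of dimension at most $(2N-1)-(N+1)=N-2$.

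Therefore $F_1$ and $\mu$ vanish on a common linear $\BP^{n-3}\subset\Sigma$, and $r=2$. After dualizing if $n=4$, this space is $\BP\Hom(S_x/K_x,\BC^n/S_x)$ for a line $K_x\subset S_x$, which is determined by $F_1$. It follows that
$$T_xZ\supset\Hom(S_x/K_x,\BC^n/S_x).$$
Now $Z$ lies in the locus where $F_1$ has rank one, and for general $X$ this locus has dimension at most $N-(s-1)=s$. So the inclusion is an equality. Thus the derivative of $x\mapsto K_x\in\BP^{n-1}$ along $Z$ points along the line $\BP(S_x)$. If this map were nonconstant, its image would be a curve with tangent lines $\BP(S_x)$, and $Z$ would have dimension one. So $K_x$ is constant, and $Z$ is a linear space of dimension $n-2\ge m-1$. This contradicts Proposition \ref{prop:linear}.
\end{proof}

\section{Rational curves}\label{sec:rational}

Let $M_e(X,x)$ be the fiber of $\ev:\Mbar_{0,1}(X,e)\to X$ over $x$. It is cut out by a section of a bundle of rank $\ell e$ in a smooth stack of dimension $ne-2$. Its components therefore have dimension at least $me-2$. The \emph{boundary} is the locus of maps with reducible domain; it is the support of a Cartier divisor on $\Mbar_{0,1}(Y,e)$. A component of $M_e(X,x)$ is called \emph{minimal} if it misses the boundary. The goal of this section is the following statement.

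\begin{proposition}\label{prop:rational}
Let $X$ be general, and let $x$ be any point of $X$.
\begin{enumerate}
\item[(a)] For all $e\ge1$, the space $M_e(X,x)$ has pure dimension $me-2$, and its boundary has smaller dimension.
\item[(b)] For $e>nN$, the curves in each component of $M_e(X,x)$ cover $X$.
\end{enumerate}
\end{proposition}

\subsection{Breaking curves}
The first lemma exploits disjoint Schubert varieties of small codimension, a device which goes back to Tango \cite{ta}.

\begin{lemma}\label{lem:break}
A minimal component has dimension at most $n-2$. In particular its degree satisfies $e\le n/m$.
\end{lemma}

\begin{proof}
A finite cover $T$ of the component carries a $\BP^1$-bundle $U\to T$, with a map $f:U\to Y$ which contracts the marked section to $x$. Choose $u_1,u_2$ in one fiber such that $S_1=f(u_1)$, $S_2=f(u_2)$ and $S_x$ are distinct. Choose $v\in S_1$ outside $S_2\cup S_x$, and a hyperplane $E\supset S_2$ which contains neither $v$ nor $S_x$. The Schubert varieties $\{S\ni v\}$ and $\{S\subset E\}$ are disjoint and miss $x$. They are smooth, of codimensions $s$ and $r$.

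The preimage of their product in $U\times_TU$ contains $(u_1,u_2)$, so it has dimension at least $\dim T+2-n$. If $\dim T\ge n-1$, it contains a complete curve. Over this curve the $\BP^1$-bundle has three disjoint sections, so it is a product with constant sections. One section is contracted by $f$. By the rigidity lemma the family of three-pointed maps is constant, which is a contradiction.
\end{proof}

We now let the hypersurface vary. Let $\CX\subset\BP\times Y$ be the universal hypersurface. Let $\CM_e\subset\BP\times\Mbar_{0,1}(Y,e)$ be the locus of pairs $(F,\phi)$ such that $\phi$ maps into $X_F=\{F=0\}$. It is proper over $\CX$. The function
$$\delta(F,x)=\dim M_1(X_F,x)-(m-2)\ge0$$
is upper semicontinuous on $\CX$. We call $(F,\phi)$ \emph{tame} if each noncontracted component of $\phi$ maps isomorphically onto a line containing a point with $\delta=0$, and if $\delta\le1$ at the images of the marking and of the nodes. The next lemma is a local form of the estimates of Riedl and Yang \cite[Section 6]{ry}.

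\begin{lemma}\label{lem:local}
Near a tame point, the fibers of $\CM_e\to\CX$ have dimension at most $me-2+\delta$, and their boundaries have dimension at most $me-3+\delta$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=1$ being the definition of $\delta$. Let $e\ge2$. A nearby map with reducible domain consists of a marked component of degree $e_0\ge0$ and of $k\ge1$ branches, of degrees $e_i>0$. Each branch, marked at its node, is close to a tame subtree of $\phi$. If $e_0>0$, the same is true of the marked component, after stabilizing the subtree.

Suppose $e_0>0$. Then $\delta=0$ at all but finitely many points of the marked component. A branch together with its point of attachment thus depends on at most $me_i-1$ parameters. If $e_0=0$, then $k\ge2$ and the marked component has $k-2$ moduli. Within a fiber, the two cases give loci of dimension at most
\begin{equation}\label{eq:boundary}
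me-2+\delta-k\qquad\text{and}\qquad me-2-k(1-\delta)
\end{equation}
respectively. Since $\delta\le1$, this proves the bound for the boundary.

Let $\Omega_e\subset\CM_e$ be the union of the fiber components of dimension greater than $me-2+\delta$. It is constructible. Suppose that a component $\CI$ of its closure passes through the tame point. By the bound just proved, $\CI$ is not contained in the boundary. So the boundary cuts out a prime divisor $\Delta\subset\CI$ through the tame point. If $\Delta$ dominates the image of $\CI$ in $\CX$, its general fiber has dimension greater than $me-3+\delta$. If not, its fibers have dimension at least $me-1$ at every point. Both alternatives contradict the bound for the boundary.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $2\le e\le n/m$. Let $\CI\subset\CM_e$ be closed, irreducible, $\mathrm{GL}_n$-invariant, and not contained in the boundary. If $\dim\CI\ge\dim\BP+me-2$, then $\CI$ contains a tame point.
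\end{lemma}

\begin{proof}
The hypothesis and (iii) give $\ell\ge3$ and $n\ge8$. Take a map $f:\BP^1\to Y$ occurring in $\CI$, with the marking at $\infty$, and let $x=f(\infty)$. Choose a general complement $E$ to $S_x$. The complement of the chart $\Hom(S_x,E)$ is a Schubert divisor, which pulls back to $e$ reduced points $z_1,\dots,z_e$. In this chart
$$f(z)=\sum_{a=1}^e\frac{v_a}{z-z_a}.$$
Each $v_a$ has rank one, because the $2\times2$ minors of $f$ also have at most simple poles.

The maps $\varepsilon f$ lie in the $\mathrm{GL}_n$-orbit of $f$. Substituting $z=z_a+\varepsilon w$, we see that as $\varepsilon\to0$ they converge to a stable map $\phi$ consisting of a contracted marked component and $e$ lines through $x$. Since $\CI$ is proper and invariant, its fiber over $\phi$ is nonempty. As $\dim\Mbar_{0,1}(Y,e)=D+ne-2$, this fiber has codimension at most $D+\ell e$ in $\BP$.

It is now enough to show that the $F$ for which $(F,\phi)$ is not tame have larger codimension. Note that $1+\beta>D+\ell e$ by Lemma \ref{lem:regular}, since $\ell e\le n(n-3)/3$.

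If $\delta(F,x)\ge2$, then $F(x)=0$ and $(\lambda,F_2,\dots,F_\ell)$ is nonregular for every form $\lambda$ of bidegree $(1,1)$. This has codimension at least $1+\beta$.

Suppose next that $\delta>0$ along one of the lines $\Gamma$ of $\phi$. Fix $\ell+1$ points of $\Gamma$ in advance. If $X_F$ is smooth at one of them, we again get codimension at least $1+\beta$. Otherwise $dF\in H^0(N^\vee_{\Gamma/Y}(\ell))$ vanishes identically, as the summands of this bundle have degree at most $\ell$. Containing $\Gamma$ is $\ell+1$ conditions. Products of $D-1$ suitable linear forms vanishing on $\Gamma$ with forms of degree $\ell-1$ show that $dF=0$ is at least $(D-1)\ell$ further conditions. The total is $\ell D+1$, and this exceeds $D+\ell e$ because $e\le D/2$ and $\ell\ge2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rational}}
On a general $X$ we have $\delta=0$ everywhere, by Proposition \ref{prop:lines}. We prove (a) by induction on $e$. Given (a) in lower degrees, the count \eqref{eq:boundary} applies to the whole boundary of $M_e(X,x)$ and bounds its dimension by $me-3$. A component of dimension greater than $me-2$ is therefore minimal, so $e\le n/m$. If such components existed on the general hypersurface, a component of the closure of $\Omega_e$ would satisfy the hypotheses of Lemma \ref{lem:tame}. It would contain a tame point, contradicting Lemma \ref{lem:local}. Only finitely many conditions have been imposed on $X$, so (a) follows.

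We prove (b) in three steps.

\emph{Step 1. A component $T$ of $M_e(X,x)$ which is not minimal contains a divisor of the following form. The marked component is general in a minimal component of some $M_{e_0}(X,x)$. There is one branch, attached at a general point $y$ of it, and general in a component of $M_{e-e_0}(X,y)$.}

By \eqref{eq:boundary}, each boundary divisor of $T$ has this form, except that the component of $M_{e_0}(X,x)$ may fail to be minimal. Choose a divisor with $e_0$ least. If the component is not minimal, we can specialize the marked curve to a union of two curves of positive degree, with $y$ on the unmarked one. The locus in $T$ where the new node persists is a boundary divisor with smaller $e_0$. This is a contradiction.

\emph{Step 2. Let $X$ be very general and let $Z\subsetneq X$ be a subvariety. Let $\CT\subset\ev^{-1}(Z)$ be a subvariety of $\Mbar_{0,1}(X,e)$ of dimension $\dim Z+me-2$, whose general fiber over $Z$ misses the boundary. Then the curves of $\CT$ do not all lie in $Z$.}

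Suppose they do. By Proposition \ref{prop:lines} and Lemma \ref{lem:break}, $2\le e\le n/m$. Moving the marking along the curves keeps us inside $\ev^{-1}(Z)$, which by (a) has the same dimension as $\CT$. So $\CT$ is stable under moving the marking.

Since $X$ is very general, $\CT$ deforms with $X$ over a variety dominating $\BP$. Let $\CI\subset\CM_e$ be the closure of the union of these deformations and their $\mathrm{GL}_n$-translates. It is again stable under moving the marking. A dense constructible subset of $\CI$ is a union of minimal components, and each fiber of $\CM_e$ has finitely many components. Hence the general fiber of $\CI$ over its image in $\CX$ has dimension $me-2$ and misses the boundary.

By Lemma \ref{lem:tame}, $\CI$ contains a tame point. Moving the marking, we may assume that $\delta=0$ there. A boundary divisor of $\CI$ through this point does not dominate the image of $\CI$. Its fiber at the point thus has dimension at least $me-2$, contradicting Lemma \ref{lem:local}.

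\emph{Step 3.} Let $X$ be very general. We claim that if $Z\subset X$ is a subvariety and $e>n\codim Z$, then the curves of any subvariety $\CT\subset\ev^{-1}(Z)$ of dimension $\dim Z+me-2$ cover $X$. We argue by induction on $\codim Z$, the case $Z=X$ being clear.

If $Z\ne X$, then $e>n$, so Step 1 applies over the geometric generic point of $Z$. The marked components have degree $e_0\le n$ and sweep out a subvariety $Z'\supset Z$. By Step 2, $Z'\ne Z$. The branches form a subvariety of $\ev^{-1}(Z')$ of dimension $\dim Z'+m(e-e_0)-2$, and $e-e_0>n\codim Z'$. By induction they cover $X$, which proves the claim.

Taking $Z=\{x\}$ gives (b) for very general $X$. For fixed $e$, assertion (b) is a constructible condition on $X$. It therefore holds on a general $X$ for $nN<e\le nN+n$. Step 1 and induction extend it to all larger $e$. \qed

\section{Asymptotic enumerativity}\label{sec:enum}

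\subsection{The dimension of the space of maps}
Let $X$ be general. We compactify $\mor_d(C,X)$ by the space $\CG_d$ of genus $g$ stable maps to $C\times X$ of bidegree $(1,d)$. A point of $\CG_d$ is a comb. Its \emph{handle} is a map $f_0:C\to X$ of some degree $d'\le d$. Its \emph{teeth} are elements of $M_{e_i}(X,f_0(z_i))$, attached at distinct points $z_1,\dots,z_b\in C$. Requiring a given node to persist is locally one equation. Put $K=\binom nr$.

\begin{lemma}\label{lem:teeth}
Let $E$ be a nonzero effective divisor on $C$. Let $W\subset\mor_d(C,X)$ be a constructible set of dimension at least $g+K\deg E$. Then the closure of $W$ in $\CG_d$ contains a comb with a tooth of degree at least $\mathrm{mult}_zE$ at each point $z$ of $E$.
\end{lemma}

\begin{proof}
Fixing the line bundle $\mathcal L=f^*\CO(1)$ costs at most $g$ dimensions. The Pl\"ucker coordinates then give a subset of $\BP(H^0(\mathcal L)^{\oplus K})$ of dimension at least $K\deg E$. Its closure meets the linear subspace of tuples vanishing on $E$. Take the stable limit along an arc approaching such a tuple. The degree of its tooth at $z$ is the order of the common zero of the tuple at $z$.
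\end{proof}

\begin{proposition}\label{prop:dim}
There is a constant $c_0(n)$ such that for $d\ge c_0(n)(g+1)$, the general member $f$ of each component $W$ of $\mor_d(C,X)$ satisfies $H^1(f^*T_X)=0$.
\end{proposition}

\begin{proof}
Put $d_1=(N+1)g+K$ and $\theta=N(g+2d_1)$. For every $f_0:C\to X$ of degree at most $d_1$ and every $p\in C$ we have
\begin{equation}\label{eq:h1}
h^1(f_0^*T_X(-p))=h^0(f_0^*\Omega_X\otimes\omega_C(p))\le\theta.
\end{equation}
Indeed, $f_0^*\Omega_X$ embeds in the globally generated bundle $f_0^*(\Omega_X(2))$, which contains $\CO_C^{\oplus N}$ with colength at most $2Nd_1$. Assume that
$$\nu(d)\ge g+2\theta K(nN+1).$$
This is a bound on $d$ which is linear in $g$. Since $\dim W\ge\nu(d)$, Lemma \ref{lem:teeth} shows that $\overline W$ contains combs with at least $2\theta$ teeth of degree greater than $nN$. We call such teeth \emph{long}. Among these combs choose one whose handle has the least degree $d'$, and let $b$ be its total number of teeth.

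\emph{The handle has degree at most $d_1$.} Consider the nearby combs in $\overline W$ for which the $b$ nodes on the handle persist. They form a family $W'$ of dimension at least $\nu(d)-b$. By Proposition \ref{prop:rational}(a), the fibers of
$$W'\to\mor_{d'}(C,X)\times C^b$$
have dimension at most $m(d-d')-2b$. So the image has dimension at least $\nu(d')+b$. For suitable fixed $z_1,\dots,z_b$, the handle thus moves in dimension at least $\nu(d')$. If $\nu(d')\ge g+K$, Lemma \ref{lem:teeth} breaks the handle further while the long teeth stay at the points $z_i$. This contradicts the choice of $d'$. Hence $\nu(d')<g+K$, and $d'\le d_1$.

\emph{Many teeth are general.} By \eqref{eq:h1}, $\dim\mor_{d'}(C,X)\le\nu(d')+\theta$. So $W'$ contains an irreducible family with fixed handle $f_0$, of dimension at least $\sum_i(me_i-1)-\theta$. Choose the teeth of its general member $\phi$ one after another. The $i$th tooth, with its point $z_i$, contributes at most $me_i-1$ parameters, and equality holds for all but at most $\theta$ indices. There is therefore a set $I$ of $\theta$ long teeth with the following property. Given the preceding teeth, the point $z_i$ is general in $C$, and the $i$th tooth is general in a component of $M_{e_i}(X,f_0(z_i))$.

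By Proposition \ref{prop:rational}, such a tooth has irreducible domain, and its deformations with the marked point fixed cover $X$. It is thus very free \cite[II.3]{ko}. Consequently its tangent vector $v_i$ at the marking is general in $T_{f_0(z_i)}X$.

\emph{An unobstructed subcomb.} Let $\phi'\in\CG_{d''}$ consist of the handle and the teeth in $I$, and let $\CN$ be its normal sheaf in $C\times X$. The restriction $\CN|_C$ is obtained from $f_0^*T_X$ by allowing a simple pole in the direction $v_i$ at each $z_i$, $i\in I$ \cite[Lemma 2.6]{ghs}. Fix $p\in C$ away from the teeth. Then $H^1(\CN|_C(-p))$ is dual to the space of sections of $f_0^*\Omega_X\otimes\omega_C(p)$ which annihilate all the $v_i$. Each general pair $(z_i,v_i)$ lowers the dimension of this space as long as it is nonzero. By \eqref{eq:h1} the space vanishes.

On each tooth $\CN$ is generically generated by global sections. It follows that $H^1(\CN(-p))=0$. So $\CG_{d''}$ is unobstructed of dimension $\nu(d'')$ at $\phi'$, and the handles of the deformations of $\phi'$ dominate $X$.

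\emph{The remaining teeth.} Let $b'=b-\theta$ be the number of teeth outside $I$. Consider the locus near $\phi$ in $\CG_d$ where their nodes on the handle persist. Its points are deformations of $\phi'$ with $b'$ additional teeth, so its dimension is at most
$$\nu(d'')+\sum_{i\notin I}(me_i-1)=\nu(d)-b'.$$
Its intersection with $\overline W$ has dimension at least $\nu(d)-b'$. Hence $\overline W$ contains a general deformation of $\phi'$, with $b'$ teeth attached at general points of the handle, each general in a component of its space $M_{e_i}$. These teeth are irreducible and pass through general points of $X$, so they are free. Attaching free teeth creates no obstructions. Thus $\overline W$ contains an unobstructed point of $\CG_d$, and the general point of $W$ is unobstructed.
\end{proof}

This proves Theorem \ref{thm:enum}(a), and with it the implication from (iii) to (i).

\subsection{The count}
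The last step is a dimension count on the boundary, in the manner of Lian and Pandharipande \cite{lp}. It applies to $r=1$ as well.

\begin{proposition}\label{prop:enum}
Let $X\subset G(r,n)$ be a smooth Fano hypersurface for which every $M_e(X,x)$ has dimension $me-2$. Suppose that for $d\ge d_0$, the general member of each component of $\mor_d(C,X)$ is unobstructed. Put $K_1=K(d_0+1)+g$. Then the conclusion of Theorem \ref{thm:enum}{\rm(b)} holds whenever $d\ge d_0$ and $\nu(d)>D(2K_1+Ng)$.
\end{proposition}

\begin{proof}
The fiber of $\Mbar_{g,t}(X,d)\to\Mbar_{g,t}$ over $(C,p_1,\dots,p_t)$ consists of combs. A tooth is either unmarked and attached away from the $p_k$, or attached at some $p_k$ and carries the $k$th marking. In both cases a tooth of degree $e$ depends on at most $me-1$ parameters. So the stratum with a handle of degree $d'$ and $b$ teeth has dimension at most
\begin{equation}\label{eq:stratum}
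\dim\mor_{d'}(C,X)+m(d-d')-b.
\end{equation}
By Kleiman's transversality theorem, the conditions $\ev_k\in Y_k$ have no solution on a stratum of dimension less than $\nu(d)$. This disposes of all strata with $b\ge1$ and $d'\ge d_0$.

If $d'<d_0$, the Pl\"ucker coordinates show that $\dim\mor_{d'}(C,X)\le K_1$. By \eqref{eq:stratum}, a solution must then have $b\le K_1+Ng$. Its handle satisfies at least $t-b$ of the incidence conditions, each of positive codimension. Kleiman's theorem gives $t-b\le K_1$. Hence $t\le2K_1+Ng$, contradicting $\nu(d)\le Dt$.

All solutions therefore lie in $\mor_d(C,X)$. By Kleiman's theorem again, they lie in the unobstructed locus, are finite in number, and are transverse. On that locus the virtual class is the fundamental class. So the number of solutions is $\langle[Y_1],\dots,[Y_t]\rangle^X_{g,d}$.
\end{proof}

Under condition (iii), Propositions \ref{prop:rational} and \ref{prop:dim} supply the hypotheses, with $d_0$ linear in $g$. The resulting bound on $d$ is again linear in $g$. This proves part (b) and completes the proof of Theorem \ref{thm:enum}. For a general hypersurface of index at least three in projective space, the two hypotheses are \cite[Theorem 3.3]{ry} and \cite[Corollary 1.11]{jlr}.

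\end{document}
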